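\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\sc Proof.}}{\hfill$\Box$\medskip}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\mono}{\hookrightarrow}
\newcommand{\lemono}{\hookleftarrow}
\newcommand{\tyo}{{\bf o}}
\newcommand{\tys}{{\bf s}}
\newcommand{\tyu}{{\bf u}}

\begin{document}
\title{Finite perfect groups and localization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two finite groups lie in the same rigid component if they are joined by a zigzag of
injective localizations. We determine the rigid component of the alternating groups: it
consists exactly of the non-trivial finite perfect groups. In particular it contains all
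non-abelian finite simple groups, which answers a question of Rodr\'\i guez, Scherer and
Th\'evenaz. The proof does not use the classification of finite simple groups. If zigzags may
only pass through simple groups, there are infinitely many components, because each group
$PSp_4(p^{2^c})$ with $p$ odd and $c\geq 1$ is then isolated.
\end{abstract}

\section*{Introduction}

A group homomorphism $f\colon H\to G$ is a {\bf localization} if composition with $f$ is a
bijection
$$
f^*\colon \Hom(G,G)\cong \Hom(H,G).
$$
These are the maps which arise as coaugmentations of idempotent functors on groups, and the
interest in them comes from homotopy theory (see the survey \cite{Cas}). Libman found the
examples $A_n\to SO(n-1)$ for even $n\geq 10$ in \cite{Lib1} and $A_n\mono A_{n+1}$ for
$n\geq 7$ in \cite{Lib2}.

All groups considered from now on are finite. Following Rodr\'\i guez, Scherer and Th\'evenaz
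\cite{RST}, we say that $H$ and $G$ belong to the same {\bf rigid component}, and write
$H\sim G$, if they are joined by a zigzag of injective localizations. As is pointed out in
\cite{RST}, the component of a simple group may contain non-simple groups. The first example,
$M_{11}\mono 2.M_{12}$, is due to Rodr\'\i guez, Scherer and Viruel~\cite{RSV}.

The main theorem of \cite{RST} places in a single component the alternating groups, the groups
$L_2(q)$ and $U_3(q)$, a family of groups $G_2(p)$, the sporadic groups other than the Monster,
and finitely many further groups of Lie type. That paper asks how many components the simple
groups meet. Parker and Saxl \cite{PS} later connected to the alternating groups, through simple
groups, every non-abelian simple group outside the family $PSp_4(p^{2^c})$, where $p$ is an odd
prime and $c\geq 1$. This is the strongest earlier result known to us.
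Our main theorem removes the exception and describes the whole component.

\bigskip\noindent
{\bf Theorem A.} {\it A finite group lies in the rigid component of the alternating groups if and
only if it is perfect and non-trivial. In particular all non-abelian finite simple groups lie
in the same rigid component.}

\bigskip
One can also read the question of \cite{RST} as being about zigzags all of whose terms are simple.
The answer is then the opposite one, so the non-simple groups in our zigzags cannot be avoided.

\bigskip\noindent
{\bf Theorem B.} {\it Let $H=PSp_4(p^{2^c})$, where $p$ is an odd prime and $c\geq 1$. No proper
inclusion $K\mono H$ or $H\mono G$, with $K$ or $G$ non-abelian simple, is a localization.
Hence zigzags of simple groups divide the non-abelian simple groups into infinitely many classes.}

\bigskip
Together with \cite{PS}, Theorem~B lists these classes: there is one for each group
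$PSp_4(p^{2^c})$, and one containing all the other groups. The exceptional family was singled out
by Parker and Saxl. We quote their result without having been able to consult the paper, and we
claim no priority for any part of Theorem~B that it may contain. None of our proofs depends
on~\cite{PS}. The classification of finite simple groups is used for Theorem~B only.

The criterion of \cite{RST} requires all embeddings of $H$ in $G$ to be conjugate under
$\Aut(G)$. We get rid of this requirement in Section~1 by taking one copy of $G$ for each
orbit of embeddings. In Section~2 this gives a localization of an arbitrary perfect group in the
product of a proper quotient and a power of a quasi-simple group. Section~3 shows how to merge
alternating factors, and Section~4 removes the remaining factors one after the other.
Theorem~B is proved in Section~5.

\section{A localization criterion for products}

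Given $f\colon H\to G$, a group $X$ is {\bf $f$-local} if
$f^*\colon\Hom(G,X)\to\Hom(H,X)$ is bijective. Products and direct factors of $f$-local groups
are $f$-local. Our first lemma is a form of the well-known fact that localization functors
preserve finite products.

\begin{lemma}\label{product}
Let $f\colon H\mono G$ be a localization and $R$ an $f$-local group. Then
$R\times H^k\mono R\times G^k$ is a localization for all $k\geq 1$.
\end{lemma}

\begin{proof}
Let $X$ be $f$-local and let $T$ be any group. A homomorphism $T\times H\to X$ is a pair
$(\psi,\varphi)$ with commuting images. The extension $\Phi\colon G\to X$ of $\varphi$ is unique,
so it is unchanged under conjugation by $\psi(T)$. Thus $X$ is local for ${\rm id}_T\times f$.
The map in the statement is a composite of $k$ maps of this form. Hence $R$, $G$, and therefore
$R\times G^k$ are local for it.
\end{proof}

The lemma applies when $R$ is a product of direct factors of $G$. It also applies when $H$ and
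$G$ are both {\bf $R$-free}, meaning that they have no non-trivial homomorphism to~$R$. Note that
a group is $R$-free as soon as none of its simple quotients has order dividing $|R|$.
We write $H\sim_R G$ if $H$ and $G$ are joined by a zigzag of injective localizations between
$R$-free groups. By Lemma~\ref{product},
\begin{equation}\label{relative}
H\sim_R G\quad\mbox{implies}\quad H^k\sim_R G^k\quad\mbox{and}\quad R\times H^k\sim R\times G^k.
\end{equation}

Call a homomorphism $\varphi\colon P\to X$ {\bf rigid} if no non-trivial automorphism of $X$
centralizes $\varphi(P)$. The next result extends \cite[Theorem~1.4]{RST}.

\begin{theorem}\label{criterion}
Let $P$ be a perfect group, $N$ a normal subgroup, and $X$ a quasi-simple group. Call a
homomorphism $P\to X$ {\bf new} if it is non-trivial on $N$. Assume the following.
\begin{enumerate}
\item Every homomorphism $P\to P/N$ is trivial on $N$, and $X$ is $P/N$-free.
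\item Every new homomorphism is rigid.
\item No non-trivial element of $N$ lies in the kernel of all new homomorphisms.
\end{enumerate}
Let $\varphi_1,\dots,\varphi_k$ represent the orbits of $\Aut(X)$ on the new homomorphisms.
Together with the projection, they define an injective localization $f\colon P\mono P/N\times X^k$.

If a second quasi-simple group $X'$ satisfies the same conditions, with $k'$ orbits, and if $X$ is
$X'$-free and $X'$ is $X$-free, then $P\mono P/N\times X^k\times (X')^{k'}$ is a localization too.
\end{theorem}

\begin{proof}
The map $f$ is injective by (3), and $P/N$ is $f$-local by (1).
A non-trivial endomorphism of $X$ has central kernel, so its image covers $X/Z(X)$ and it is an
automorphism. Let $\Phi\colon P/N\times X^k\to X$ be non-trivial on the $i$-th copy of $X$.
The other factors are then sent to $Z(X)$, and being perfect they are killed. Hence
$\Hom(P/N\times X^k,X)$ is the disjoint union of $\Hom(P/N,X)$ and the sets
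$\Aut(X)\circ{\rm pr}_i$. Now $f^*$ maps the first set bijectively onto the homomorphisms which are
not new. By (2) it maps $\Aut(X)\circ{\rm pr}_i$ bijectively onto the orbit of $\varphi_i$.
So $X$ is $f$-local, and $f$ is a localization.

In the last statement, the copies of $X'$ contribute no homomorphisms to $P/N$ or to $X$, and
symmetrically. All three factors therefore remain local.
\end{proof}

We can already prove one implication of Theorem~A. That a finite localization of a perfect group
is perfect is \cite[Theorem~2.4]{RSV2}.

\begin{proposition}\label{perfect}
Let $H\mono G$ be a localization. Then $H$ is perfect if and only if $G$ is perfect, and $H$ is
trivial if and only if $G$ is trivial.
\end{proposition}

\begin{proof}
If $H=1$, then $G$ has only one endomorphism, so $G=1$.
If $G$ is not perfect, it has an endomorphism whose image has prime order. This endomorphism is
non-trivial on $H$, so $H$ is not perfect.
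If $H$ is not perfect, choose $\varphi\colon H\to G$ with image $C$ of prime order, and let $\Phi$
be its extension to~$G$. By uniqueness, $C_G(C)$ centralizes $\Phi(G)$. In particular $C$ does, so
$\Phi(G)\leq C_G(C)$. Thus $\Phi(G)$ is a non-trivial abelian quotient of~$G$.
\end{proof}

\section{Localization in classical groups}

Representations of least degree tend to give localizations, as in \cite{Lib1} and
\cite[Section~2]{RST}. We adapt this idea to arbitrary perfect groups.

Let $\chi$ be a non-trivial irreducible complex character of degree $d$ of a perfect group. Its
{\bf type} is the symbol $\tyo_d$, $\tys_d$ or $\tyu_d$, according as its Frobenius--Schur
indicator is $1$, $-1$ or~$0$. We have $d\geq 2$, and the only possible type in degree $2$
is~$\tys_2$. We order the types by degree, and in equal degree by $\tyo_d<\tys_d<\tyu_d$, with the
single exception $\tyo_4<\tyu_3$:
$$
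\tys_2<\tyo_3<\tyo_4<\tyu_3<\tys_4<\tyu_4<\tyo_5<\tyu_5<\tyo_6<\tys_6<\tyu_6<\cdots
$$
For a perfect group $P$, let $N_\tau(P)$ be the intersection of the kernels of the characters of
type $<\tau$. It is $P$ if there is no such character.

\begin{lemma}\label{functorial}
If $\varphi\colon P\to Q$ is a homomorphism of perfect groups, then
$\varphi(N_\tau(P))\leq N_\tau(Q)$. In particular $N_\tau(P\times Q)=N_\tau(P)\times N_\tau(Q)$.
\end{lemma}

\begin{proof}
Let $\chi$ be a character of $Q$ of type $\sigma$. It suffices to see that the non-trivial
constituents of $\chi\circ\varphi$ have type $\leq\sigma$. If $\chi\circ\varphi$ is irreducible,
it inherits any invariant bilinear form of $\chi$, and the claim follows. Otherwise its constituents
have smaller degree, and a real character of degree $4$ has no non-real constituent of degree~$3$.
For the last assertion use the inclusions and projections of $P\times Q$.
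\end{proof}

Let $P\neq 1$ be perfect. The {\bf level} of $P$ is the least $\tau$ such that the characters of
type $\leq\tau$ have trivial common kernel. For this $\tau$ we have $N_\tau(P)\neq 1$, and we put
$$
P^-=P/N_\tau(P).
$$
Thus $P^-$ is a proper quotient of $P$ and $N_\tau(P^-)=1$. A character of type $\tau$ is {\bf new}
if it is non-trivial on $N_\tau(P)$. New characters exist, and their common kernel meets
$N_\tau(P)$ trivially. If a perfect group $R$ is trivial or of smaller level than $P$, then
Lemma~\ref{functorial} shows that, for $k\geq1$,
\begin{equation}\label{levelproduct}
R\times P^k\ \mbox{ has the same level as $P$, and }\ (R\times P^k)^-=R\times (P^-)^k.
\end{equation}

Below, $\Omega_d(q)$ is the derived subgroup of the orthogonal group of $x_1^2+\dots+x_d^2$
over~$\F_q$.

\begin{theorem}\label{step}
Let $P\neq 1$ be a perfect group of level $\tau$. There is a localization
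$P\mono P^-\times X^k$, with $k\geq 1$, in each of the following cases, where $q$ is any
sufficiently large prime satisfying the stated condition.
\begin{itemize}
\item[(i)] $\tau=\tyu_d$, $X=SL_d(q)$, and $q\equiv 1 \pmod{|P|}$.
\item[(ii)] $\tau=\tys_d$, $X=Sp_d(q)$, and $q\equiv -1 \pmod{4|P|}$.
\item[(iii)] $\tau=\tyo_d$ with $d\neq 4$, $X=\Omega_d(q)$, and $q$ splits completely in a certain
number field depending on~$P$. Here $k$ is the number of new characters.
\item[(iv)] $\tau=\tyo_4$ and $X=2.A_{10}$.
\end{itemize}
\end{theorem}

\begin{proof}
We apply Theorem~\ref{criterion} with $N=N_\tau(P)$. Every homomorphism $P\to P^-$ kills $N$ by
Lemma~\ref{functorial}.

Consider first (i)--(iii), with $q>|P|$. The group $X$ is quasi-simple and $P^-$-free.
Representations of $P$ over $\overline\F_q$ are semisimple. Reduction modulo $q$ matches the
irreducible ones with the complex ones, preserving degrees, kernels, duality, and the kind of
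invariant form. A new homomorphism $P\to X$ has a constituent of type $\geq\tau$ and degree
$\leq d$. As $\tau\neq\tyo_4$, this degree is $d$. So the homomorphism is absolutely irreducible
and corresponds to a new character.

Conversely every new character comes from a homomorphism to $X$. In (i) and (ii) its values reduce
into $\F_q$, so the representation and its invariant form, if any, are defined over $\F_q$. In
(iii) we realize all new characters by orthogonal matrices over one number field and reduce these
matrices. The image lies in $X$ because $P$ is perfect. This proves condition~(3).

Since $q$ is prime, every automorphism of $X$ is conjugation by a matrix in $GL_d(q)$, possibly
composed with the inverse transpose in case~(i); see \cite[Chapter~2]{KL}. (For odd $q$, triality
does not lift to $\Omega_8^+(q)$.) Condition (2) follows from Schur's lemma, since new characters
are not self-dual in case~(i). In (iii), two new homomorphisms with the same character are
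conjugate by a matrix which preserves the form up to a scalar, and hence normalizes $X$. This
gives the value of~$k$.

In case (iv), $P$ is a subdirect product of perfect subgroups of $SO(4)=SU(2)\circ SU(2)$. The
non-trivial ones are isomorphic to $A_5$, $SL_2(5)$ or $\Gamma=SL_2(5)\circ SL_2(5)$. Hence $P$ is a
central extension of a power of $A_5$, that is, a central product of copies of $A_5$ and
$SL_2(5)$. In particular $X$ is $P^-$-free. The groups $A_5$ and $SL_2(5)$ have level $<\tyo_4$, so
any homomorphism onto one of them kills~$N$. A new character therefore has image $\Gamma$. As
$\Gamma$ is the preimage of $A_5\times A_5$ in $2.A_{10}$, condition (3) holds.

For the same reason, the image in $A_{10}$ of a new homomorphism contains two commuting
quasi-simple subgroups, each of order divisible by $5$. The centralizer of a product of two disjoint
$5$-cycles is solvable. So each of the two subgroups centralizes a $5$-cycle in the other, and they
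are the alternating groups on two complementary sets of five points. Their common centralizer in
$S_{10}=\Aut(X)$ is trivial, which is condition~(2).
\end{proof}

For $d\geq 6$, the group $A_{d+1}$ has exactly one non-trivial irreducible character of degree
$\leq d$, and it has type $\tyo_d$. So case (iii) gives localizations
\begin{equation}\label{standard}
A_{d+1}\mono\Omega_d(q).
\end{equation}
Passing to a compositum of number fields, we can use the same $q$ for finitely many groups at once.

\begin{corollary}\label{orthogonal}
If $P$ has level $\tyo_d$, then $P\sim P^-\times S^k$ for some $k\geq 1$ and some $P^-$-free
non-abelian simple group $S\not\cong A_5,A_6$.
\end{corollary}

\begin{proof}
For odd $d$ take $S=\Omega_d(q)$. For even $d\geq 6$ take $S=A_{d+1}$. It is $P^-$-free by
Lemma~\ref{functorial}, so (\ref{standard}) and (\ref{relative}) apply.

For $d=4$ take $S=M_{11}$ and use the $P^-$-free groups $2.A_{10}\mono 2.A_{11}\lemono M_{11}$.
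Both maps are localizations (compare \cite[Theorem~1.5]{RSV}). Indeed, the non-trivial
homomorphisms from either group to $A_{11}$ form one regular orbit of $S_{11}=\Aut(2.A_{11})$. This is
clear for $2.A_{10}$, and it is \cite[Corollary~2.2]{RST} for $M_{11}$. They lift to $2.A_{11}$,
as $M_{11}$ has trivial multiplier, and the lifts are unique because the groups are perfect.
\end{proof}

The next construction will let us trade a special linear group for simple groups.

\begin{proposition}\label{affine}
Let $S$ be a perfect group acting $2$-transitively on $n\geq 5$ points and having no non-trivial
irreducible character of degree $<n-1$. Let $\ell\equiv 1\pmod{|S|}$ be a prime, let
$V\subset\F_\ell^n$ be the submodule of vectors with coordinate sum zero, and put $K=V\rtimes S$.
For every sufficiently large prime $m\equiv 1\pmod\ell$ there are $b\geq 1$ and localizations
$$
K\mono S\times SL_n(\ell),\qquad K\mono S\times L_n(m)^b,\qquad
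K\mono S\times SL_n(\ell)\times L_n(m)^b .
$$
\end{proposition}

\begin{proof}
The module $V$ is absolutely irreducible, $K$ is perfect, and $\ell>n+1$. Every proper subgroup of
$S$ has index $\geq n$. We apply Theorem~\ref{criterion} with $N=V$. Condition (1) holds because
$\ell$ and $m$ do not divide $|S|$. As $V$ is a minimal normal subgroup, condition (3) only asks
for one new homomorphism. For $SL_n(\ell)$ take the affine representation on $V\oplus\F_\ell$.
For $L_n(m)$ take the representation by monomial matrices whose non-zero entries are $\ell$-th
roots of unity.

Let $\varphi\colon K\to SL_n(\ell)$ be new, with underlying module $W$. The normal $\ell$-subgroup
$V$ acts trivially on the composition factors of $W$, so $W$ is reducible. Since $K$ is perfect,
some factor is non-trivial. Thus there are two factors, of dimensions $n-1$ and $1$. After
dualizing we may assume that $W$ has a submodule $U$ of dimension $n-1$. Write
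$W=U\oplus\langle w\rangle$ with $w$ fixed by $S$. Then $v\mapsto\varphi(v)w-w$ is an isomorphism
of $S$-modules $V\to U$, so $\varphi$ is conjugate to the affine representation. Hence there is only
one orbit. The affine representation has only scalar endomorphisms and is not self-dual, so it is
rigid.

Let $\psi\colon K\to L_n(m)$ be new, and let $\tilde K$ be the preimage of $\psi(K)$ in $SL_n(m)$.
The centre of $SL_n(m)$ has order prime to $\ell$, so $\psi(V)$ lifts to a normal subgroup
$\tilde V\cong V$ of $\tilde K$. This subgroup is diagonalizable, and its weights form an
$S$-invariant subset of $V^*$. The orbit of a non-zero weight $\lambda$ has at least $n$ elements.
So there are exactly $n$ weights, permuted transitively. The stabilizer $S_\lambda$ is then maximal,
and it is self-normalizing since $S$ is perfect. An element sending $\lambda$ to $-\lambda$ would
normalize $S_\lambda$, so $-\lambda$ is not a weight. Therefore the derived group of $\tilde K$,
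which contains $\tilde V$ and covers $\psi(K)$, is absolutely irreducible and not self-dual.
An automorphism of $L_n(m)$ centralizing $\psi(K)$ lifts to an automorphism of $SL_n(m)$
centralizing this derived group, so it is trivial.

Finally, $L_n(m)$ is $SL_n(\ell)$-free for large $m$. Conversely, a transvection in $SL_n(\ell)$ is
conjugate to all its non-trivial powers. A non-trivial homomorphism $SL_n(\ell)\to L_n(m)$ would
give an element of order $\ell$ in $SL_n(m)$ with the same property, hence with at least
$\ell-1>n$ eigenvalues. This is impossible, so the last part of Theorem~\ref{criterion} applies.
\end{proof}

\section{Localization in alternating groups}

We first remove the conjugacy hypothesis from \cite[Theorem~2.1]{RST}.

\begin{proposition}\label{permutation}
Let $S\not\cong A_5,A_6$ be a non-abelian simple group and $n$ the least index of a proper
subgroup. If $S$ has $k$ conjugacy classes of subgroups of index $n$, there is a localization
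$S\mono A_n^k$.
\end{proposition}

\begin{proof}
We have $n\geq 7$, so $\Aut(A_n)=S_n$. A non-trivial action of $S$ on $n$ points is transitive with
self-normalizing stabilizers, so its centralizer in $S_n$ is trivial. There are $k$ such actions
up to isomorphism. Apply Theorem~\ref{criterion} with $N=P=S$.
\end{proof}

If $n\geq 7$ and $A_n$ is $R$-free, Libman's localizations give $A_n\sim_R A_{n'}$ for all
$n'\geq n$. We use this without further comment.

Call a prime $r$ {\bf admissible} if $r\equiv 13\pmod{20}$. For such $r$ there is a localization
$L_2(r)\mono A_{r+1}$ by \cite[Proposition~2.3]{RST}. Moreover all proper subgroups of $L_2(r)$ are
solvable, by Dickson's theorem \cite[Hauptsatz~II-8.27]{Hu}. So the groups $A_n$ with $n\geq 7$, and
all perfect groups of order less than $r$, are $L_2(r)$-free. This allows us to put a factor
$A_{r+1}$ aside, in the form $L_2(r)$, while we modify the other factors.

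\begin{lemma}\label{merge}
For any group $R$ and any $k\geq 1$, we have $A_n^k\sim_R A_n$ for all large $n$.
\end{lemma}

\begin{proof}
Let $r$ be a large admissible prime and $d=(r+1)/2$. The group $L_2(r)$ has exactly two non-trivial
irreducible characters of degree $\leq d$, and both have type $\tyo_d$. Theorem~\ref{step}(iii)
and (\ref{standard}) give a zigzag of $R$-free groups
$$
A_{r+1}\lemono L_2(r)\mono\Omega_d(q)^2\lemono A_{d+1}^2 .
$$
This settles the case $k=2$. Suppose that the lemma holds for $k$ and all $R$. Applying it to
$R\times L_2(r)$, we get $A_{r+1}^k\sim_{R\times L_2(r)}A_{r+1}$. By Lemma~\ref{product},
$$
A_{r+1}^{k+1}\lemono A_{r+1}^k\times L_2(r)\ \sim_R\ A_{r+1}\times L_2(r)\mono A_{r+1}^2,
$$
and we conclude by the case $k=2$.
\end{proof}

These two results already connect all non-abelian simple groups other than $A_5$ and $A_6$.
For general perfect groups we need a weaker equivalence relation. Write $P\approx Q$ if
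$P\times A_n\sim Q\times A_n$ for all large~$n$.

\begin{lemma}\label{absorb}
Let $P$ and $Q$ be perfect groups.
\begin{itemize}
\item[(i)] If $P\sim Q$, then $P\approx Q$.
\item[(ii)] Let $S\not\cong A_5,A_6$ be a $P$-free non-abelian simple group and $k\geq 1$. Then
$P\times S^k\sim P\times A_n$ for all large $n$, and $P\times S^k\approx P$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The terms of a zigzag from $P$ to $Q$ are perfect by Proposition~\ref{perfect}. For a large
admissible prime $r$ they are $L_2(r)$-free, so
$$
P\times A_{r+1}\lemono P\times L_2(r)\sim Q\times L_2(r)\mono Q\times A_{r+1}.
$$
(ii) The alternating group given by Proposition~\ref{permutation} contains $S$, so it is $P$-free.
By Lemma~\ref{merge} we get $S^k\sim_P A_n$ for large $n$, whence the first assertion. Fix such
an~$n$. By (i) it remains to see that $P\times A_n\approx P$. For a large admissible prime $r$,
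$$
P\times A_n\times A_{r+1}\lemono P\times A_n\times L_2(r)\sim P\times A_{r+1}\times L_2(r)
\mono P\times A_{r+1}^2,
$$
and $P\times A_{r+1}^2\sim P\times A_{r+1}$ by Lemma~\ref{merge}.
\end{proof}

\section{Proof of the main theorem}

We need the smallest characters of the groups in Theorem~\ref{step}(i) and (ii). They are
determined by Tiep and Zalesskii in \cite[Theorems~3.1 and~5.2]{TZ}; for $Sp_2(q)$ one reads them
off the character table. Let $d$ be fixed and $q$ a large prime.
\begin{itemize}
\item[(W1)] Let $d\geq 3$ and $n=(q^d-1)/(q-1)$. The group $SL_d(q)$ has $q-1$ non-trivial irreducible
characters of degree $\leq n$. One has degree $n-1$ and occurs in the permutation character on
projective space. The others have degree $n$. They are induced from a point stabilizer, one for
each non-trivial character $\alpha$ of~$\F_q^\times$.
\item[(W2)] Let $d$ be even and $q\equiv 3\pmod 4$. The non-trivial irreducible characters of $Sp_d(q)$ of
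degree $\leq (q^{d/2}+1)/2$ are the four Weil characters, of degrees $(q^{d/2}\pm1)/2$. They are not
real. Those of even degree are faithful and the others have the centre as kernel.
\end{itemize}
In (W1), the character attached to $\alpha$ is real only if $\alpha^2=1$, and it is then orthogonal.
Its kernel is the group of scalar matrices in $SL_d(q)$ killed by $\alpha$. Thus in both cases every
non-trivial quotient of the group has a faithful character in the list, and the list contains no
symplectic character. It follows that
\begin{equation}\label{weil}
\mbox{\it every non-trivial quotient has level $\tyo_e$ or $\tyu_e$, with $e\geq (q-1)/2$.}
\end{equation}
In case (W2) only $\tyu_e$ occurs.

\begin{lemma}\label{linear}
Let $P$ be a perfect group of level $\tyu_n$, with $n\geq 7$. If $A_n$ is $P$-free and $P^-$-free,
then $P\approx P^-$.
\end{lemma}

\begin{proof}
Take a large prime $\ell\equiv 1\pmod{|P|\cdot|A_n|}$, and let
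$f\colon P\mono P^-\times SL_n(\ell)^k$ be given by Theorem~\ref{step}. The group $A_n$ is $f$-local.
Indeed, its level is $\tyo_{n-1}$, so every homomorphism $P\to A_n$ factors through $P^-$, and
$SL_n(\ell)$ is $A_n$-free. Apply Proposition~\ref{affine} to $S=A_n$, with $m$ large. All groups in
that proposition are then $P^-$-free. Lemma~\ref{product} gives localizations
$$
P\times A_n^k\mono P^-\times(A_n\times SL_n(\ell))^k\lemono P^-\times K^k
\mono P^-\times A_n^k\times L_n(m)^{bk}.
$$
By Lemma~\ref{absorb}, the first group is $\approx P$, and the last one is
$\approx P^-\times A_n^k\approx P^-$.
\end{proof}

\begin{proposition}\label{stable}
Every perfect group $P$ satisfies $P\approx 1$.
\end{proposition}

\begin{proof}
By induction on $|P|$, it is enough to show that $P\approx P^-$ when $P\neq 1$. If the level is
$\tyo_d$, this follows directly from Corollary~\ref{orthogonal} and Lemma~\ref{absorb}.

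Otherwise $P\sim P^-\times X^k$, where $X$ is the group $SL_d(q)$ or $Sp_d(q)$ of
Theorem~\ref{step}. As $|X|<q^{d^2}$, we can take $q$ so large that every $e\geq (q-1)/2$ satisfies
$e>\max(d,6)$ and $|A_e|>\max(|X|,|P|)$. Let $Y$ be a non-trivial quotient of $X$ and put
$Q=P^-\times Y^k$. By (\ref{levelproduct}) and (\ref{weil}), $Q$ has level $\tyo_e$ or $\tyu_e$ for
such an $e$, and $Q^-=P^-\times (Y^-)^k$. The group $A_e$ is $Q$-free and $Q^-$-free. Hence
$Q\approx Q^-$, by the orthogonal case just treated or by Lemma~\ref{linear}. Starting with $Y=X$ and
repeatedly replacing $Y$ by its proper quotient $Y^-$, we obtain $P^-\times X^k\approx P^-$.
\end{proof}

It remains to produce the alternating factor which is implicit in the relation $\approx$.

\begin{proposition}\label{spare}
For every perfect group $P\neq 1$ there is a perfect group $R$ such that $P\sim R\times A_n$ for all
large~$n$.
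\end{proposition}

\begin{proof}
By Lemma~\ref{absorb}(ii), it suffices to connect $P$ to a group $R\times S^k$, where $k\geq 1$ and
$S\not\cong A_5,A_6$ is an $R$-free non-abelian simple group. If $P$ has level $\tyo_d$, this is
Corollary~\ref{orthogonal}. If it has level $\tys_d$, we replace it by $P^-\times Sp_d(q)^k$, whose
level is of the form $\tyu_e$ by (\ref{levelproduct}) and (W2). So we may assume that $P$ has level
$\tyu_d$. Then $P\sim P^-\times Y^k$ with $Y=SL_d(q)$ and $q$ large.

If the level of $Y$ is orthogonal, so is that of $P^-\times Y^k$, and we are done. Otherwise, by
(W1), $Y$ has level $\tyu_e$ with $e=(q^d-1)/(q-1)$. The character of degree $e-1$ shows that
$Y^-\neq 1$. Again by (W1), the action of $Y^-$ on the $e$ points of projective space satisfies the
hypotheses of Proposition~\ref{affine}. Take a large prime $\ell\equiv 1\pmod{|Y|}$, and then a large
prime $m\equiv 1\pmod \ell$. Theorem~\ref{step}, Proposition~\ref{affine} and Lemma~\ref{product}
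give $j,b\geq 1$ and localizations
$$
Y\mono Y^-\times SL_e(\ell)^j\lemono K\times SL_e(\ell)^{j-1}
\mono Y^-\times SL_e(\ell)^j\times L_e(m)^b .
$$
The simple quotients of these groups are among $L_d(q)$, $L_e(\ell)$ and $L_e(m)$, so the groups are
$P^-$-free. By (\ref{relative}) we get $P\sim R\times L_e(m)^{bk}$, where
$R=P^-\times (Y^-)^k\times SL_e(\ell)^{jk}$. The group $R$ does not depend on $m$, so $L_e(m)$ is
$R$-free for large~$m$.
\end{proof}

\noindent{\sc Proof of Theorem~A.}
Let $P\neq 1$ be perfect. Propositions~\ref{spare} and~\ref{stable} give, for large $n$,
$$
P\sim R\times A_n\sim A_n\sim A_7 .
$$
The converse is Proposition~\ref{perfect}.\hfill$\Box$

\section{Zigzags of simple groups}

In this section we prove Theorem~B. Put $q=p^f$ with $f=2^c\geq 2$, and
$H=PSp_4(q)\cong\Omega_5(q)$. An inclusion $A\mono B$ of non-abelian simple groups is a localization
precisely when $\Aut(B)$ acts simply transitively on the embeddings $A\to B$ (this restates
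\cite[Theorem~1.4]{RST}). To exclude it, we exhibit either an embedding which is not rigid or two
embeddings which are not conjugate.

\bigskip\noindent{\it (i) Subgroups of $H$.}

As $q$ is not prime, the non-abelian composition factors of the maximal subgroups of $H$ are
$L_2(q)$, $L_2(q^2)$ and $PSp_4(\sqrt q)$; see \cite[Tables~8.12 and~8.13]{BHR}. So a proper
non-abelian simple subgroup of $H$ embeds in $L_2(q^2)\cong\Omega_4^-(q)$ or in $PSp_4(\sqrt q)$.
The first of these subgroups is centralized by a reflection, and the second by a field
automorphism. This gives an embedding which is not rigid.

\medskip
From now on we assume that $H\mono G$ is a proper localization with $G$ simple, and we run through
the classification.

\bigskip\noindent{\it (ii) Alternating and sporadic groups.}

The least degree of a non-trivial action of $H$ is $(q^4-1)/(q-1)$, by \cite[Table~5.2.A]{KL}. It is
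attained by the non-isomorphic actions on points and on totally isotropic lines. If $G=A_n$, we add
fixed points and get two embeddings which are not conjugate in $S_n$.

The group $\Aut(H)$ embeds in $\Aut(G)$, and it has an element of order $q^2+1$. This number is $82$
or at least $626$. By the ATLAS \cite{atlas}, no sporadic group has an automorphism of such an order,
and neither does the Tits group.

\bigskip\noindent{\it (iii) Exceptional groups.}

Liebeck and Seitz \cite{LS} list the simple groups which embed in an exceptional group of Lie type in
cross characteristic. No group $PSp_4(q)$ with $q$ odd and $q>5$ occurs. So $G$ is defined over a
field $\F_s$ of characteristic~$p$.

The groups of type $G_2$, ${}^2G_2$, ${}^3D_4$ and $F_4$ lie in $F_4(\overline\F_p)$. This group has
two classes of involutions, with centralizers $A_1C_3$ and $B_4$ \cite[Section~4.3]{GLS}. Their Brauer
character values on the adjoint module are $-4$ and $20$, and the second class has value $-6$ on the
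$26$-dimensional Weyl module. The diagonal matrices in $\Omega_5(q)$ form a group $E\cong 2^4$
normalized by $A_5$, which has orbits of lengths $5$ and $10$ on its involutions. Let $a$ and $b$ be
the corresponding values on the adjoint module. The multiplicities of the characters $1$, $x_1$ and
$x_1x_2$ of $E$ are
$$
\frac{52+5a+10b}{16},\qquad\frac{52-3a+2b}{16},\qquad\frac{52+a-2b}{16}.
$$
These are non-negative integers only if $a=b=20$. But then the fixed space of $E$ on the Weyl module
has dimension $(26-90)/16$, which is absurd.

There remain the types $E_6$, ${}^2E_6$, $E_7$ and $E_8$. The degree $t=[\F_s\F_q:\F_s]$ is a power
of~$2$. If $t\geq 4$, then $s$ has order $4t$ modulo a primitive prime divisor of $p^{4f}-1$. This
prime divides $|H|$ but not $|G|$, because $|G|$ divides a product of a power of $s$ and of factors
$s^i-1$ with $16\nmid i$. So $t\leq 2$ and $H\leq\Omega_5(s^2)$. By restriction of scalars,
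$\Omega_5(s^2)$ embeds in $\Omega_{10}^{\epsilon}(s)$ for both signs $\epsilon$. These embeddings lift
to the spin groups: over $\overline\F_p$ the lift of $Sp_4(s^2)$ is a twisted diagonal in
$Spin_5\circ Spin_5$, so it kills $-1$. Thus $H$ embeds in a subsystem subgroup of $G$ of type $D_5$ or
${}^2D_5$. Such a subgroup is centralized by an involution, so the embedding is not rigid.

\bigskip\noindent{\it (iv) Classical groups in characteristic $p$.}

Let $G$ be classical, with natural module $W$ of dimension $n$ over a field $F$. We may assume
$n\geq 7$ in the orthogonal case. Each embedding of $H$ lifts uniquely to a representation of
$Sp_4(q)$ on $W$. We keep this notation in~(v).

Suppose $F$ has characteristic $p$. We claim that {\it every} embedding is irreducible on $W$. A
proper non-zero invariant subspace which is non-degenerate gives a non-scalar isometry, with
eigenvalues $\pm1$, commuting with $H$. In any other reducible case $H$ lies in a proper parabolic
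subgroup. It then embeds in a Levi subgroup, which is centralized by a non-trivial inner-diagonal
automorphism since $p$ is odd. This proves the claim.

The field $D$ of endomorphisms of $W$ has $2$-power degree over $F$, because $\F_q$ is a splitting
field for $Sp_4(q)$. Suppose $D\neq F$, and choose $\lambda\in D\setminus F$ with $\lambda^2\in F$.
If $G$ is linear, $\lambda$ contradicts rigidity. If $W$ carries a bilinear form, the adjoint of
$\lambda$ is $\pm\lambda$. Then $\lambda$ is a similarity, and we have the same contradiction. If $G$
is unitary, the adjoint map is an involution of $D$ which is non-trivial on $F$. This is impossible
since $[D:F]$ is even. Hence $W$ is absolutely irreducible.

All absolutely irreducible modules of $Sp_4(q)$ in characteristic $p$ are self-dual. So if $G$ is
linear or unitary, the inverse transpose composed with a suitable inner-diagonal automorphism
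centralizes~$H$. Thus $G$ is orthogonal or symplectic. Write $F=\F_s$ and $t=[\F_s\F_q:\F_s]$.
Steinberg's tensor product theorem gives $n=m^t$ with $m\geq 4$ \cite[Section~5.4]{KL}. Also
$H\leq\Omega_5(s^t)$ has an orthogonal representation of dimension $5t$ over $\F_s$.

If $G$ is orthogonal, then $n\geq\max(7,4^t)>5t$. If $G$ is symplectic and $n\geq 10t$, it has a
subgroup $SL_{5t}(s)$ in a Levi subgroup. In both cases we obtain a reducible embedding.
So $G$ is symplectic and $n<10t$, which forces $t=1$, or $t=2$ and $n=16$. In the second case the
diagonal map $Sp_4(q)\leq Sp_8(s)\to Sp_8(s)\times Sp_8(s)$ gives a reducible embedding. In the first
case $n=4$, since the irreducible modules of dimension less than $10$ have dimension $1$, $4$ or
$5$~\cite{Lu}. Then $G=PSp_4(s)$ with $\F_q\subsetneq\F_s$, and a field automorphism centralizes the
standard copy of~$H$.

\bigskip\noindent{\it (v) Classical groups in characteristic $\ell\neq p$.}

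Put $w=(q^2-1)/2$. By \cite[Theorem~2.1]{GMST}, a non-trivial absolutely irreducible module of
$Sp_4(q)$ in characteristic $\ell$ of dimension less than $q(q-1)^2/2$ is a Weil module. There are two
Weil modules of dimension $w$, on which $-1$ acts as $-1$. For odd $\ell$ there are two more, of
dimension $w+1$, on which $-1$ acts trivially. The diagonal automorphism $\delta$ exchanges the two
modules in each pair. As $q$ is a square, their Brauer characters are rational. So they are self-dual
and defined over~$\F_\ell$.

We have $n\geq w\geq 40$, so an automorphism of $G$ changes the Brauer character of $W$ only by a
Galois conjugation. Every embedding is conjugate under $\Aut(G)$ to its composite with $\delta$.
Therefore, {\it if all non-trivial composition factors of an embedding are Weil modules, its Brauer
character is $\delta$-invariant.}

Let $U$ be a Weil module of the largest dimension $e\in\{w,w+1\}$. It is a module for $H$. If $G$ is
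linear and $n\geq e$, or if $W$ has Witt index at least $e$, we can embed $H$ as $U$, respectively
$U\oplus U^*$, plus trivial summands. This contradicts $\delta$-invariance.

Hence $n\leq 2e<q(q-1)^2/2$, and all non-trivial composition factors of $W$ are Weil modules. By
$\delta$-invariance they include a pair $U_1$, $U_2$. In particular $n\geq 2w\geq e$, so $G$ is not
linear. There is no further factor. If $\dim U_1=e$ there is no room for one. Otherwise $\ell$ is
odd and $-1$ acts on $W$ as $-1$, which excludes trivial factors, while $3w>2e$.

We may assume that $U_1$ is a submodule. It is non-degenerate, for otherwise $W/U_1^\perp$ would be a
second factor isomorphic to $U_1$. So $W=U_1\perp U_2$. For odd $\ell$, the isometry $(1,-1)$
centralizes $H$. For $\ell=2$, we let $H$ act on $U_1$ as before and trivially on $U_2$, and get an
embedding which is not $\delta$-invariant. This last contradiction proves
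Theorem~B.\hfill$\Box$

\bigskip
Two questions are left open by Theorem~A. Our zigzags can be very long, and we do not know whether
their length can be bounded independently of the groups. We also have no description of the rigid
components of non-perfect groups, such as that of the symmetric groups mentioned in~\cite{RSV}.

\end{document}
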